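\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\Q}{\mathcal Q}
\newcommand{\M}{\mathcal M}
\newcommand{\g}{\gamma}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\intM}{intM}
\DeclareMathOperator{\Cr}{cr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\title{Optimal growth of integral Menger curvature\\ with the crossing number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the optimal powers of the crossing number $n$ between which the least generalized integral Menger curvature of a knot class lies, for curves of unit length. In the Hilbert case the exponents are $3p-6$ and $\frac32p-2$. For the classical energy $\M_p$, $p>3$, they are $p-2$ and $\max\{\frac p2,\frac34(p-2)\}$. These agree at $p=4$, so the minimum of $\M_4$ determines the crossing number of every knot up to logarithmic factors. We also show that on every knot class the minimum of the Hilbert energy $\intM^{(p,2)}$ is comparable to that of $\M_{3p-4}$.
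\end{abstract}

\section{Introduction}

A knot energy attaches a number to each tame knot class, namely its least value on representatives of unit length. This paper is about the size of that number for integral Menger curvature
\[
\M_p(\g):=\iiint_{\g^3}\frac{\dd\mu(x)\dd\mu(y)\dd\mu(z)}{R(x,y,z)^p},
\]
where $\mu$ is arc length measure on $\g\subset\R^3$ and $R$ is the circumradius. We treat it within the family introduced by S.~Blatt and Ph.~Reiter \cite{BR},
\[
\intM^{(p,q)}(\g):=\iiint_{\g^3}W\dd\mu^3,\qquad
W(x,y,z):=\frac{|(y-x)\wedge(z-x)|^q}{(|x-y|\,|y-z|\,|z-x|)^p},
\]
for which $\M_p=2^p\intM^{(p,p)}$. We always assume
\begin{equation}\label{range}
\tfrac23q+1<p<q+\tfrac23 .
\end{equation}
In this range the energy is finite on smooth knots and has a minimizer in each tame knot class \cite{BR}. The range contains $\M_p$ for all $p>3$. It also contains the Hilbert case $q=2$, $p\in(\frac73,\frac83)$, for which J.~Knappmann, H.~Schumacher, D.~Steenebr\"ugge and H.~von der Mosel \cite{KSSM} constructed a gradient flow that exists for all times and preserves length and knot class.

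Such a flow is a means of searching for minimizers, but little is known about the energy levels at which they lie. For the unknot, A.~Dohmen and S.~Scholtes \cite{DS} recently proved that circles minimize $\M_p$. For other classes, P.~Strzelecki, M.~Szuma\'nska and von der Mosel \cite{SSM13} bounded the stick number and the average crossing number by powers of $\M_p$. They asked for better bounds that are sharp on some families of knots \cite[Section 1.1]{SSM13}. We give optimal bounds for the stick number and the crossing number, together with optimal bounds in the opposite direction.

Write $E:=\intM^{(p,q)}$, let $L$ denote length, and put
\[
a:=3p-2q-3>0,\qquad \sigma:=\max\Big\{\frac34,\frac{3+a}{2+2a}\Big\}.
\]
Since $E(t\g)=t^{-a}E(\g)$, the quantity
\[
\Lambda(\g):=\big(E(\g)L(\g)^a\big)^{1/(1+a)}
\]
is scale invariant. Let $\Lambda(\K)$ be its infimum over the knot class $\K$. The least energy in $\K$ at unit length is then $\Lambda(\K)^{1+a}$. Note that $\sigma>1$ exactly when $a<1$.

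\begin{theorem}[Growth with the crossing number]\label{main}
There are constants $c,C>0$, depending only on $p$ and $q$, such that every nontrivial tame knot class $\K$ with crossing number $n$ satisfies
\[
\begin{array}{rcccll}
c\,n&\le&\Lambda(\K)&\le&C\,n^\sigma&\quad\text{if }a<1,\\[2pt]
c\,n(\log n)^{-1/2}&\le&\Lambda(\K)&\le&C\,n(\log n)^{5/2}&\quad\text{if }a=1,\\[2pt]
c\,n^\sigma&\le&\Lambda(\K)&\le&C\,n&\quad\text{if }a>1.
\end{array}
\]
Moreover, the stick number of $\K$ is at most $C\Lambda(\K)$.
\end{theorem}

None of the powers can be improved. Let $\mathcal C_m$ be the connected sum of $m$ trefoils and $\mathcal T_m$ the $(m,m+1)$-torus knot. Their crossing numbers are $3m$ and $m^2-1$; see \cite{Mu87,Mu91}.

\begin{theorem}[Optimality]\label{sharp}
For $m\ge2$ one has
\[
c\,m\le\Lambda(\mathcal C_m)\le C\,m,\qquad c\,m^{2\sigma}\le\Lambda(\mathcal T_m)\le C\,m^{2\sigma},
\]
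except that for $a=3$ the last bound carries an extra factor $(\log m)^{1/4}$. The stick number of $\mathcal C_m$ is at least $2m+2$.
\end{theorem}

For the two most studied subfamilies these results read as follows.

\begin{corollary}\label{cases}
Let $\K$ be nontrivial with crossing number $n$, and take all minima over curves of unit length in $\K$. In the Hilbert case,
\[
c\,n^{3p-6}\le\min\intM^{(p,2)}\le C\,n^{\frac32p-2}.
\]
For $p>3$, $p\ne4$, the minimum of $\M_p$ lies between constant multiples of $n^{p-2}$ and $n^{\max\{p/2,\,3(p-2)/4\}}$. All these exponents are optimal. Finally,
\[
c\,\frac{n^2}{\log n}\le\min\M_4\le C\,n^2(\log n)^5 .
\]
\end{corollary}

Thus $\M_4$ measures the crossing number of every knot up to logarithmic factors, and by Theorem \ref{sharp} no other $\M_p$ with $p>3$ does.

The flow in \cite{KSSM} is not available for $\M_p$ itself. Our last result shows that the order of the minimal energy is unaffected by passing to the Hilbert case.

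\begin{theorem}[Only the scaling exponent matters]\label{universal}
If $(p,q)$ and $(p',q')$ satisfy \eqref{range} and have the same value of $a$, then $\Lambda^{(p,q)}(\K)/\Lambda^{(p',q')}(\K)$ is bounded above and below by positive constants independent of $\K$. In particular, for $p\in(\frac73,\frac83)$ the minima of $\intM^{(p,2)}$ and $\M_{3p-4}$ at unit length are comparable on all tame knot classes.
\end{theorem}

The exponent $\sigma$ has a simple origin. A bundle of $m$ strands that twists once in a ball of radius $r$ creates about $m^2$ crossings. It has length about $mr$, and its long range energy is about $m^3r^{-a}$. The best choice of $r$ makes the sum of the two about $m^{(3+a)/(1+a)}$. For $a>3$ the interaction of adjacent strands dominates, and the cost is $m^{3/2}$.

The closest earlier results concern other energies. The M\"obius energy bounds the crossing number linearly \cite{FHW}. Ropelength is at least $c\,n^{3/4}$ by work of G.~Buck and J.~Simon \cite{BS}, and this order is attained \cite{CKS,DE}. Y.~Diao, C.~Ernst, A.~Por and U.~Ziegler \cite{DEPZ} bounded ropelength above by $Cn(\log n)^5$. These estimates do not transfer to our setting. Curves of small energy need not be thick, and for $a\le3$ the energy of a thick curve is not controlled by its length.

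Several ingredients are borrowed. The flatness estimate in Lemma \ref{graph} follows \cite{SSM10}. Inscribed polygons are used in \cite{SSM13} at a single length scale, and crossings are counted by distance in \cite{BS}. Applying planar separators recursively to a knot diagram is the idea of \cite{DEPZ}, and the divisions in Section \ref{sec:divide} are a version of those in \cite{Fr,KMS}. The main new steps are the density estimate in Lemma \ref{density}, which is summed over all scales, and the construction in Section \ref{sec:curve}, whose similarity ratio is adapted to $a$.

Our constants are not explicit, and we do not know the correct powers of the logarithm at $a=1$ and $a=3$. We also make no claim that the flow of \cite{KSSM} reaches the minimum.

We end with notation. Curves are closed, embedded, regular and of class $C^1$, unless they are called polygons. We write $B_r(x)$ for open balls. Constants $c,C>0$ may change from line to line and depend only on the exponents of the energy and on auxiliary parameters, never on the knot. Sums over $r$ or $t$ run over integer powers of $2$.

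\section{The regularity scale of a curve}\label{sec:scale}

Fix a curve $\g$ with $E(\g)<\infty$. For a Borel set $U\subset\R^3$ let
\[
\nu(U):=\iiint_{U^3}W(x,y,z)\,\diam\{x,y,z\}^{a/2}\dd\mu^3 .
\]
The extra power of the diameter will let us sum over scales. For a small $\varepsilon>0$ and $x\in\g$ define
\[
\varrho(x):=\sup\{r>0:\ r^{a/2}\nu(B_r(x))\le\varepsilon\}.
\]
As $0<\nu(\R^3)<\infty$, the function $\varrho$ is finite and bounded away from zero. It is $1$-Lipschitz, because $B_{r-|x-y|}(y)\subset B_r(x)$. By definition,
\begin{equation}\label{rho}
\nu(B_{\varrho(x)}(x))\le\varepsilon\varrho(x)^{-a/2},\qquad
\nu(B_{2\varrho(x)}(x))>\varepsilon(2\varrho(x))^{-a/2}.
\end{equation}

\begin{lemma}\label{graph}
If $\varepsilon=\varepsilon(p,q)$ is small enough, then for every $x\in\g$ the set $\g\cap B_{\varrho(x)/5}(x)$ is a single arc. All its chords and tangents make an angle of at most $1/10$ with the tangent line at $x$.
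\end{lemma}

\begin{proof}
Let $y,z\in\g$ with $|y-x|=r\le\varrho(x)/2$ and $|z-x|=r/2$, and let $\beta$ be the sine of the angle between $y-x$ and $z-x$. Move each of $x,y,z$ by at most $\beta r/100$. The wedge product remains at least $\beta r^2/4$, all distances remain at most $2r$, and the diameter remains at least $r/2$. Each of the three balls of radius $\beta r/100$ has measure at least $\beta r/100$, since $\g$ is connected. Hence $\nu(B_{2r}(x))\ge c\beta^{q+3}r^{-a/2}$, and \eqref{rho} gives
\[
\beta^{q+3}\le C\varepsilon\,(r/\varrho(x))^{a/2}.
\]
Apply this to points of $\g$ at distances $2^{-i}r$ from $x$, $i\ge0$, and sum over $i$. For small $\varepsilon$, every chord from $x$ of length at most $\varrho(x)/2$ makes an angle of at most $1/30$ with the tangent line at $x$.

Let $B:=B_{\varrho(x)/5}(x)$ and $y,z\in\g\cap B$. Then $|y-z|\le\frac25\varrho(x)\le\varrho(y)/2$. Comparing the chord $yz$, the tangent at $y$, the chord $xy$ and the tangent at $x$ proves the angle bound.

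It follows that the projection onto the tangent line at $x$ is injective on $\g\cap B$. On either side of $x$, the distance from $x$ increases with that of the projected point. The component of $\g\cap B$ through $x$ therefore reaches $\partial B$ on both sides, and there is no other component.
\end{proof}

We fix such an $\varepsilon$. For a half-open dyadic cube $Q$ with side $r_Q$, define its \emph{density} $s_Q:=\mu(Q)/r_Q$. Lemma \ref{graph} implies
\begin{equation}\label{two}
s_Q\le2\quad\text{if $Q$ contains a point $x\in\g$ with }\varrho(x)\ge10r_Q .
\end{equation}
Let $\Q$ be the family of dyadic cubes that contain a point $x\in\g$ with $\varrho(x)\le500r_Q$. Let $\Q_0\subset\Q$ consist of those that contain a point with $250r_Q<\varrho(x)\le500r_Q$. The cubes of $\Q_0$ cover $\g$. By \eqref{two}, $s_Q\le2$ if $Q\in\Q_0$ or $Q\notin\Q$.

\begin{lemma}[Density estimate]\label{density}
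One has
\[
\sum_{Q\in\Q}(1+s_Q^3)\,r_Q^{-a}\le C\,E(\g).
\]
\end{lemma}

\begin{proof}
Let $Q^*$ be the ball of radius $1001r_Q$ concentric with $Q$. A triple of diameter $t$ lies in a bounded number of balls $Q^*$ of each size, and only in those with $r_Q\ge ct$. Summing over all dyadic cubes, we get
\begin{equation}\label{overlap}
\sum_Q r_Q^{-a/2}\nu(Q^*)\le C\,E(\g).
\end{equation}
For $Q\in\Q_0$, \eqref{rho} gives $r_Q^{-a}\le Cr_Q^{-a/2}\nu(Q^*)$. Every cube of $\Q$ contains a cube of $\Q_0$, and the cubes containing a given one contribute a geometric series. Hence
\begin{equation}\label{count}
\sum_{Q\in\Q}r_Q^{-a}\le C\,E(\g).
\end{equation}

The sum $X:=\sum_{Q\in\Q}s_Q^3r_Q^{-a}$ is finite, because $\varrho$ is bounded below. Let $\tau<1$ be a power of $2$, to be chosen. A tube of radius $\tau r_Q$ about a line meets at most $C_1/\tau$ of the dyadic subcubes of $Q$ with side $\tau r_Q$, where $C_1$ is an absolute constant. The cubes with $s_Q<8C_1$ contribute at most $CE(\g)$ to $X$, by \eqref{count}. For the other cubes there are two cases.

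Suppose that each such tube carries less than half of $\mu(Q)$. For any $x\in Q$, the points $y\in Q$ with $|y-x|\ge\tau r_Q$ then have measure at least $\mu(Q)/2$. For any such $y$, the same holds for the points $z\in Q$ at distance at least $\tau r_Q$ from the line $xy$. On these triples $W\ge c(\tau)r_Q^{-3-a}$, so
\[
s_Q^3r_Q^{-a}\le C(\tau)\,r_Q^{-a/2}\nu(Q).
\]
By \eqref{overlap}, these cubes contribute at most $C(\tau)E(\g)$.

Suppose instead that some tube carries at least half of $\mu(Q)$. The densities of the subcubes $Q'$ meeting it add up to at least $s_Q/(2\tau)$. Subcubes outside $\Q$ contribute at most $2C_1/\tau\le s_Q/(4\tau)$ to this sum. For the remaining ones H\"older's inequality yields
\[
\sum_{Q'\in\Q}s_{Q'}^3r_{Q'}^{-a}\ge\Big(\frac{s_Q}{4\tau}\Big)^3\Big(\frac{\tau}{C_1}\Big)^2(\tau r_Q)^{-a}
=\frac{s_Q^3r_Q^{-a}}{64C_1^2\tau^{1+a}} .
\]
Choose $\tau$ with $128C_1^2\tau^{1+a}\le1$. Since $Q'$ determines $Q$, the cubes of this second kind contribute at most $X/2$. Thus $X\le CE(\g)+X/2$.
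\end{proof}

\section{Lower bounds}\label{sec:lower}

We keep the notation of Section \ref{sec:scale} and rescale $\g$ so that
\begin{equation}\label{normal}
E(\g)=L(\g)=\Lambda(\g)=:\Lambda .
\end{equation}
Lemma \ref{graph} gives $\int_\g\varrho^{-1}\dd\mu\ge\frac13$. We can therefore divide $\g$ into arcs $I$ on which $\int_I\varrho^{-1}\dd\mu$ has a common value in $[\frac1{200},\frac1{100}]$. Along such an arc $\log\varrho$ varies by at most $\frac1{100}$, so its length $\ell_I$ satisfies
\begin{equation}\label{edge}
\varrho(x)/250\le\ell_I\le\varrho(x)/90\qquad\text{for all }x\in I .
\end{equation}
Let $P$ be the polygon obtained by replacing each arc with its chord. Call $I$ and $I'$ \emph{neighbours} if $\dist(\conv I,\conv I')\le2\max\{\ell_I,\ell_{I'}\}$.

\begin{lemma}\label{polygon}
The neighbours of $I$ lie in $B_{\varrho(x)/20}(x)$ for each $x\in I$. They are at most $C$ in number, and their lengths are comparable to $\ell_I$. The polygon $P$ has the knot class of $\g$ and at most $C\Lambda$ edges. In particular $\Lambda\ge c$.
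\end{lemma}

\begin{proof}
Let $x\in I$ and $y\in I'$, where $I'$ is a neighbour of $I$. By \eqref{edge},
\[
|x-y|\le4\max\{\ell_I,\ell_{I'}\}\le\tfrac4{90}\big(\varrho(x)+|x-y|\big),
\]
so $|x-y|<\varrho(x)/20$. The claims on number and lengths follow from \eqref{edge} and Lemma \ref{graph}.

Parametrize each chord affinely over its arc and let $\g_t:=(1-t)\g+tP$ for $t\in[0,1]$. Points of $I$ stay in $\conv I$, so arcs that are not neighbours stay a positive distance apart. The neighbours of $I$, and all arcs between them, lie on the arc of Lemma \ref{graph} at $x\in I$. There the component of $\g_t'$ along the tangent at $x$ has a positive lower bound. Hence all $\g_t$ are embedded. Mollifying at a small fixed scale gives a smooth isotopy from a curve $C^1$-close to $\g$ to the polygon $P$ with slightly rounded corners.

Put $\g_0:=\{\varrho\ge1\}$ and $\g_j:=\{2^{-j}\le\varrho<2^{1-j}\}$ for $j\ge1$. For $j\ge1$, \eqref{count} shows that $\g_j$ is covered by at most $C2^{-ja}\Lambda$ cubes of $\Q_0$ with sides comparable to $2^{-j}$. Together with \eqref{two} and \eqref{normal} this gives
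\begin{equation}\label{layers}
\mu(\g_j)\le C\,2^{-j(1+a)}\Lambda\qquad\text{for all }j\ge0 .
\end{equation}
So the number of edges is at most $200\int_\g\varrho^{-1}\dd\mu\le200\sum_j2^j\mu(\g_j)\le C\Lambda$.
\end{proof}

\begin{proposition}\label{crossings}
The crossing number of the knot class of $\g$ is at most $C\Lambda$ if $a<1$, at most $C\Lambda\sqrt{\log(2+\Lambda)}$ if $a=1$, and at most $C\Lambda^{1/\sigma}$ if $a>1$.
\end{proposition}

\begin{proof}
Project $P$ in a uniformly random direction. Two edges cross at most once, so neighbours produce at most $C\Lambda$ crossings. If $I$ and $I'$ are not neighbours, their chords cross with probability at most
\[
\frac{C\ell_I\ell_{I'}}{\dist(\conv I,\conv I')^2}\le C\int_I\int_{I'}\frac{\dd\mu(x)\dd\mu(y)}{|x-y|^2}.
\]
If here $r\le|x-y|<2r$, then by \eqref{edge} the dyadic cubes of side $r$ containing $x$ and $y$ belong to $\Q$. Each cube pairs in this way with a bounded number of cubes. Therefore
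\begin{equation}\label{crsum}
\Cr([\g])\le C\Lambda+C\sum_rS_r,\qquad S_r:=\sum_{Q\in\Q,\ r_Q=r}s_Q^2 .
\end{equation}
Since $s_Q^2\le1+s_Q^3$, the scales $r\le1$ contribute at most $C\Lambda$, by Lemma \ref{density}.

Now let $r\ge1$, and let $X_r$ be the sum of $s_Q^3r^{-a}$ over the cubes in $\Q$ of side $r$. Then $\sum_rX_r\le C\Lambda$, and the densities of these cubes add up to at most $\Lambda/r$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{Sr}
S_r\le r^{(a-1)/2}(\Lambda X_r)^{1/2},\qquad\text{and also}\qquad S_r\le(\Lambda/r)^2 .
\end{equation}
For $a<1$, the first bound sums to at most $C\Lambda$. For $a\ge1$, use the first bound when $r\le\Lambda^{2/(3+a)}$ and the second otherwise. The result is $C\Lambda\sqrt{\log(2+\Lambda)}$ if $a=1$, and $C\Lambda^{(2+2a)/(3+a)}$ if $a>1$. This proves the claim for $a\le3$.

Let $a>3$, and let $Q$ have side $r\ge1$. Applying \eqref{two} to its subcubes of side $2^{-j-4}$ gives $\mu(\g_j\cap Q)\le C4^jr^3$. By Minkowski's inequality and \eqref{layers},
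\[
S_r^{1/2}\le\frac1r\sum_{j\ge0}\Big(\sum_{r_Q=r}\mu(\g_j\cap Q)^2\Big)^{1/2}
\le\frac Cr\sum_{j\ge0}\big(4^jr^3\,2^{-j(1+a)}\Lambda\big)^{1/2}\le C(r\Lambda)^{1/2}.
\]
Use this for $r\le\Lambda^{1/3}$ and the second bound in \eqref{Sr} for larger $r$. The sum is at most $C\Lambda^{4/3}$.
\end{proof}

For torus knots we need a further estimate. I.~Izmestiev \cite[Theorem 2]{Iz} proved that for each representative of $\mathcal T_m$ there is a point $z$ such that every plane through $z$ meets the curve at least $m$ times. Intersections at which the curve does not change sides count twice.

\begin{proposition}\label{hull}
If $\g$ represents $\mathcal T_m$, then $m\le C\Lambda^{(1+a)/(3+a)}$.
\end{proposition}

\begin{proof}
Take such a point $z$ for $P$, and a uniformly random plane through $z$. Almost surely all intersections other than $z$ are transverse and lie on distinct edges.

The arcs with $\dist(z,\conv I)\le\ell_I$ are neighbours of each other, so there are at most $C$ of them. The chord of any other arc meets the plane with probability at most $C\int_I|x-z|^{-1}\dd\mu(x)$. If here $r\le|x-z|<2r$, then by \eqref{edge} the dyadic cube of side $r$ containing $x$ belongs to $\Q$. With Lemma \ref{density} and \eqref{normal} we conclude
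\[
m\le C+C\sum_r\ \max_{Q\in\Q,\ r_Q=r}s_Q\le C+C\sum_r\min\big\{(\Lambda r^a)^{1/3},\,\Lambda/r\big\}\le C\Lambda^{\frac{1+a}{3+a}} .\qedhere
\]
\end{proof}

\section{Dividing a knot diagram}\label{sec:divide}

Let $D$ be a knot diagram with $n\ge1$ crossings in the oriented sphere $S^2$. A \emph{piece} is a compact connected subsurface $\Sigma\subset S^2$ whose boundary is nonempty, piecewise smooth, transverse to $D$ and disjoint from the crossings. The components of $S^2\setminus\Sigma$ are discs, called \emph{holes}. Let $v$ be the number of crossings in $\Sigma$, $k$ the number of points in $D\cap\partial\Sigma$, and $h$ the number of holes. For $t\ge1$ define the weight
\[
\omega_t(\Sigma):=\frac vt+\frac k{\sqrt t}+h\ge1 .
\]
A \emph{cut} is a simple closed curve in general position that meets each hole in at most one arc. It divides $\Sigma$ into two pieces.

We use G.~Miller's separator theorem \cite{Mi} in the following form. A simple triangulation of $S^2$ with $V$ vertices carrying nonnegative weights has a simple cycle with at most $\sqrt{8V}$ vertices, such that the vertices strictly on either side carry at most $\frac23$ of the total weight.

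\begin{lemma}\label{onecut}
There is an absolute constant $C_0$ such that every piece $\Sigma$ with weight $\omega=\omega_t(\Sigma)$ can be cut into pieces $\Sigma_1,\Sigma_2$ with
\[
\omega_t(\Sigma_i)\le\tfrac23\omega+C_0\sqrt\omega,\qquad
\omega_t(\Sigma_1)+\omega_t(\Sigma_2)\le\omega+C_0\sqrt\omega .
\]
\end{lemma}

\begin{proof}
Collapse each hole to a point, which we call a hub. Then $D\cap\Sigma$ and the hubs form a graph in a sphere. Subdivide each edge twice to make the graph simple. Give weight $1/t$ to crossings, weight $1$ to hubs, weight $1/\sqrt t$ to the new vertices adjacent to hubs, and weight $0$ to the rest. The total weight is $\omega$, and there are at most $5t\omega$ vertices.

Complete the graph to a simple triangulation, adding up to three weightless vertices if needed. Miller's cycle has at most $C\sqrt{t\omega}$ vertices. Push it slightly off its edges, so that it meets the original graph only in vertices. Then push it off all vertices except the hubs. These vertices have degree at most four, so at most $C\sqrt{t\omega}$ intersections with $D$ arise. Reopening the hubs to small holes turns the curve into a cut.

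A crossing or a hole whose vertex is not on the cycle stays on its side. So does a point of $D\cap\partial\Sigma$ whose adjacent subdivision vertex is not on the cycle. The remaining crossings and boundary points, and the new boundary points, have total weight at most $C\sqrt{t\omega}/\sqrt t$. On each side, the holes met by the cut become part of a single new hole. This gives both inequalities.
\end{proof}

\begin{lemma}\label{manycuts}
There is an absolute integer $A\ge2$ such that successive cuts divide any piece $\Sigma$ into at most $\omega_t(\Sigma)$ pieces of weight at most $A$. All intermediate pieces have weight at most $\omega_t(\Sigma)$.
\end{lemma}

\begin{proof}
Put $f(\omega):=\omega-3C_0\sqrt\omega$. Choose $A$ so large that $C_0\sqrt\omega\le\omega/12$ for $\omega\ge A$, and that $f$ is increasing and at least $1$ for $\omega\ge A/4$. Apply Lemma \ref{onecut} to every piece of weight greater than $A$, and repeat. Each step lowers the weight by a factor of at least $\frac34$.

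We claim that a piece of weight at most $\omega$, where $\omega\ge A/4$, yields at most $f(\omega)$ final pieces. This is clear if it is not cut. Otherwise we may take $\omega>A$ to be its weight. The weights of its two parts are bounded above by numbers $\omega_1,\omega_2\in[\frac\omega4,\frac{3\omega}4]$ with $\omega\le\omega_1+\omega_2\le\omega+C_0\sqrt\omega$. Then $\sqrt{\omega_1}+\sqrt{\omega_2}\ge\frac43\sqrt\omega$, so $f(\omega_1)+f(\omega_2)\le f(\omega)$. The claim follows by induction.
\end{proof}

Fix an integer $N\ge4A^2$, and let $J$ be the least integer with $N^J\ge n$. We define pieces of \emph{levels} $J,J-1,\dots,0$ such that each piece of level $j$ satisfies
\begin{equation}\label{level}
\omega_{N^j}(\Sigma)\le A .
\end{equation}
The only piece of level $J$ is a disc with $D$ in its interior. Given a piece $\Sigma$ of level $j\ge1$, divide it by Lemma \ref{manycuts} with $t=N^{j-1}$. Shrink the resulting pieces slightly, without changing their weights, so that they are smooth, disjoint and contained in the interior of $\Sigma$. They are the \emph{children} of $\Sigma$ and have level $j-1$.

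\begin{lemma}\label{tree}
A piece of level $j$ has at most $AN$ children, and at most $2AN^{j-i}$ descendants of level $i$.
\end{lemma}

\begin{proof}
By \eqref{level}, a piece of level $i$ with $v$ crossings has $\omega_{N^{i-1}}\le AN$, and also $\omega_{N^{i-1}}\le vN^{1-i}+A\sqrt N$. Both numbers bound the number of its children.

Let the given piece have $x_iN^{j-i}$ descendants of level $i$, so that $x_j=1$. They contain at most $AN^j$ crossings in total. The second bound therefore gives $x_{i-1}\le A+AN^{-1/2}x_i\le A+x_i/2$, and so $x_i\le2A$.
\end{proof}

\section{A self-similar representative}\label{sec:curve}

We call a smooth curve $\g$ \emph{$d$-regular at} $x\in\g$ if $\g\cap B_d(x)$ is a single arc with curvature at most $1/(10d)$. This arc has length between $d$ and $3d$.

Fix $\theta\in(\frac13,1)$ and put $\lambda:=N^\theta$. Let $Z:=[0,1]^3$. Since $3\theta>1$, we can choose $N$ so large that the middle cube $[\frac13,\frac23]^3$ contains disjoint translates $Z_1,\dots,Z_{AN}$ of $\lambda^{-1}Z$. From now on constants may depend on $\theta$ and $N$.

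We assign a cube of side $\lambda^j$ to each piece of level $j$. The top piece receives $\lambda^JZ$. The children of a piece receive distinct subcubes of its cube, in the positions of the $Z_i$.

\begin{proposition}\label{curve}
The knot class of $D$ has a smooth representative $\g$ which is the union of parts $\g^\Sigma$, one for each piece $\Sigma$, with the following properties for $\Sigma$ of level $j$.
\begin{enumerate}
\item[(i)] The part $\g^\Sigma$ lies in the cube of $\Sigma$, outside the interiors of the cubes of its children.
\item[(ii)] Its length is at most $CN^{j/2}\lambda^j$.
\item[(iii)] The curve $\g$ is $d_j$-regular at each point of $\g^\Sigma$, where $d_j:=c\,\lambda^jN^{-j/4}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We build an embedding of the thickened top disc from finitely many models, and draw a curve with diagram $D$ inside it. The thickening coordinate is called $x\in[0,1]$.

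\emph{Step 1: Frames.} On every boundary circle of every piece choose a base point off $D$. Near the circle choose positively oriented coordinates $(y,u)$, where $y\in\R/\Z$ vanishes at the base point and $u$ increases out of the piece. This orders the points of $D$ on the circle linearly. By \eqref{level} there are at most $AN^{j/2}$ of them on a circle of level $j$.

The \emph{frame} $\Theta$ of a piece $\Sigma$ of level $j\ge1$ is the closure of the complement of its children in $\Sigma$. It is a thin neighbourhood in $\Sigma$ of the graph formed by $\partial\Sigma$ and the cuts. By Lemmas \ref{manycuts} and \ref{tree}, there are at most $AN$ cuts, each with at most $AN$ arcs. So this graph has a bounded number of edges.

The arcs of $D\cap\Theta$ crossing one edge are parallel. Split these families at the base points, and enclose each resulting family in a rectangle, called a \emph{ribbon}. The number of ribbons is bounded.

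Number the children of each piece, and the at most $A$ boundary circles of each piece. The \emph{type} of a frame is the surface $\Theta$ with its ribbons, base points and numberings, up to orientation preserving diffeomorphism. The numbers of arcs in the ribbons are not part of the type. Hence there are only finitely many types.

For each type fix a model with a collar $\R/\Z\times[0,1]$ along each boundary circle. We require that the ribbons be attached to the inner ends of the collars along disjoint subintervals of $\{\frac14\le y\le\frac34\}$. We also require that their coordinates continue those of the collars up to affine changes.

\emph{Step 2: Embedding the models.} Fix $A$ distinct points $\zeta_1,\dots,\zeta_A$ inside the top face of $Z$, and a small $\kappa>0$. The \emph{ports} of $Z$ are the orientation preserving maps
\[
(y,u,x)\mapsto\zeta_l+\kappa\big((1+x)\cos2\pi y,\ (1+x)\sin2\pi y,\ u\big),
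\]
defined for $u$ near $0$. They are short vertical pipes through the top face. All other cubes get ports by similarity.

For each model choose a smooth orientation preserving embedding of $\Theta\times[0,1]$ into $Z$ minus the interiors of the $Z_i$. Near the $l$-th circle of $\Sigma$ it is to agree with the $l$-th port of $Z$, and near the $l$-th circle of the $i$-th child with the $l$-th port of $Z_i$, up to rescaling $u$. Elsewhere it is to avoid the boundaries of these cubes.

Such an embedding exists. Each component of $\Theta$ is a sphere with holes. Represent it by a small solid ball, and join this ball by solid tubes to the inner discs of the required ports. All balls and tubes can be taken disjoint. The boundary of the resulting solid, without the end discs, is a sphere with the same number of holes. Thicken it outwards. The prescribed identifications near the boundary preserve orientation, so they extend over the surface.

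By \eqref{level}, there are also finitely many types of pieces of level $0$, including their part of the diagram. For each of them choose in the same way an embedding of $\Sigma\times[0,1]$ into $Z$.

Place these embeddings by similarity in the assigned cubes. They fit together to an orientation preserving embedding $F$ of a thickened disc, which is a $3$-ball. Any two such embeddings are ambient isotopic \cite{Pa}. So $F$ maps every curve with diagram $D$ to a representative of the given knot class.

\emph{Step 3: The strands.} On each boundary circle with $k$ points of $D$, let the strands pass through the standard $k$-tuple of Appendix \ref{app} in the coordinates $(x,y)$. For each type of level $0$, fix a smooth tangle with the correct diagram and these end points, parallel to the $u$-axis near its ends.

In a frame of level $j$, put a standard tuple at each end of each ribbon. We map it affinely into the corresponding subinterval, in the direction of increasing $y$ on the adjacent collar. With $\delta:=cN^{-j/4}$, the tuples at both ends of each collar are then $\delta$-ascending. In the coordinates of a ribbon, the tuples at its ends are $\delta$-ascending or $\delta$-descending.

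Lemma \ref{motion} joins these tuples across every collar and every ribbon, by strands which are graphs over the longitudinal coordinate. The order in $y$ is preserved, so the strands project to disjoint arcs in the frame. Disjoint arcs crossing a rectangle are determined up to isotopy by their number, and in the collars the strands avoid $y=0$. Hence the resulting smooth curve has diagram $D$, up to an orientation preserving homeomorphism of the disc. Let $\g$ be its image under $F$. Then (i) holds.

\emph{Step 4: Estimates.} The finitely many model embeddings are uniformly bilipschitz and have uniformly bounded second derivatives. A frame of level $j$ carries at most $CN^{j/2}$ strands, each of length at most $C$ before scaling. This gives (ii).

By Lemma \ref{motion}, distinct strands in a collar or ribbon have distance at least $c\delta$, and their curvature is at most $C/\delta$. Near each junction of a collar with a ribbon, and near each port, the strands are parallel lines in common coordinates. Away from these junctions, different collars and ribbons have distance at least $c$ from each other. Scaling by $\lambda^j$ gives (iii), because $d_{j\pm1}$ is comparable to $d_j$. At level $0$, (ii) and (iii) follow from finiteness.
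\end{proof}

\section{Upper bounds and proofs of the main results}

The next lemma is a converse of Lemma \ref{density}.

\begin{lemma}\label{energy}
Let $d$ be a positive Borel function on a smooth curve $\g$, such that $\g$ is $d(x)$-regular at each $x\in\g$. Then
\[
E(\g)\le C\int_\g V(x)\dd\mu(x),\qquad V(x):=\sum_{r\ge d(x)}\mu(B_r(x))^2\,r^{-3-a}.
\]
\end{lemma}

\begin{proof}
By symmetry it suffices to integrate over triples with $|x-y|\le|x-z|\le|y-z|$, for which $|y-z|\le2|x-z|$. Fix $x$, and write $d:=d(x)$ and $\xi:=p-q<\frac23$.

If $|x-z|<d$, all three points lie on the regular arc at $x$. Taking second divided differences along it gives $|(y-x)\wedge(z-x)|\le Cd^{-1}|x-y||y-z||z-x|$. Hence $W\le Cd^{-q}|x-y|^{-\xi}|x-z|^{-2\xi}$. The integral over $y$ and $z$ is at most $Cd^{2-q-3\xi}=Cd^{-1-a}\le CV(x)$.

If $|x-z|\ge d$, we use $W\le|x-y|^{-\xi}|x-z|^{q-2p}$. Put $\vartheta_r:=\mu(B_r(x))/r$. Since $\xi<1$ and the arc at $x$ is regular,
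\[
\int_{B_r(x)}|x-y|^{-\xi}\dd\mu(y)\le C\sum_{d\le t\le r}t^{1-\xi}\vartheta_t\qquad\text{for dyadic }r\ge d .
\]
Splitting according to $r/2\le|x-z|<r$, we bound the integral over $y$ and $z$ by
\[
C\sum_{d\le t\le r}\Big(\frac tr\Big)^{1-\xi}r^{-1-a}\vartheta_r\vartheta_t
\le C\sum_{d\le t\le r}\Big(\frac tr\Big)^{1-\xi}\big(r^{-1-a}\vartheta_r^2+t^{-1-a}\vartheta_t^2\big)\le CV(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The lower bounds follow from Proposition \ref{crossings}, and the bound on the stick number from Lemma \ref{polygon}. For the upper bounds, apply Proposition \ref{curve} to a minimal diagram. We will choose $\theta$ according to $a$. Recall that $N^J\le Nn$.

By Lemma \ref{tree} and Proposition \ref{curve}(ii), the parts of level $j$ have total length at most $CN^J(\lambda N^{-1/2})^j$. Likewise, the length inside a cube of level $i$ is at most $CM_i$, where
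\[
M_i:=N^i\sum_{l=0}^i(\lambda N^{-1/2})^l .
\]

Let $x$ lie on a part of level $j$. Children sit in the middle cube of their parent. So for $r\le\lambda^{j-1}/3$ the ball $B_r(x)$ meets only parts of levels $j-1$, $j$ and $j+1$. If also $r\ge d_j$, we cover $\g\cap B_r(x)$ by $C(r/d_j)^3$ balls in which $\g$ is regular and obtain $\mu(B_r(x))\le Cr^3d_j^{-2}$.

For $j\le i<J$ and $r\le\lambda^i$, the ball $B_r(x)$ lies in a cube of level $i+1$, so its measure is at most $CM_{i+1}\le CM_i$. Every ball has measure at most $CM_J$. Altogether
\begin{equation}\label{potential}
V(x)\le C\sum_{d_j\le r\le\lambda^j}d_j^{-4}r^{3-a}+C\sum_{i=j}^Jb_i,\qquad b_i:=M_i^2\lambda^{-i(3+a)} .
\end{equation}
Since $M_j\ge N^{j/2}\lambda^j$, we have $d_j^{-4}\lambda^{j(3-a)}\le Cb_j$. The first sum in \eqref{potential} is geometric and has at most $C(j+1)$ terms. It is therefore at most $Cb_j$ if $a\le1$, and at most $C(j+1)(d_j^{-1-a}+b_j)$ in general.

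If $a<1$, take $\theta:=1/(1+a)\in(\frac12,1)$. Then $M_i\le CN^{i/2}\lambda^i$ and $b_i\le C$, so $V\le C(J-j+1)$ on level $j$. By Lemma \ref{energy},
\[
E(\g)+L(\g)\le CN^J\sum_{j=0}^J(J-j+1)N^{j(\theta-\frac12)}\le CN^{J(\theta+\frac12)}\le Cn^\sigma .
\]
This suffices, because $\Lambda(\g)\le E(\g)+L(\g)$.

If $a=1$, take $\theta:=\frac12$. Then $M_i=(i+1)N^i$ and $b_i=(i+1)^2$, so $V\le C(\log n)^3$. Hence $L(\g)\le Cn\log n$ and $E(\g)\le Cn(\log n)^4$. It follows that $\Lambda(\g)=(E(\g)L(\g))^{1/2}\le Cn(\log n)^{5/2}$.

If $a>1$, choose $\theta$ with $\max\{\frac13,\frac2{3+a}\}<\theta<\frac12$. Then $M_i\le CN^i$. Both $b_i\le CN^{i(2-\theta(3+a))}$ and $d_i^{-1}$ decay geometrically, so $V\le C$. Hence $E(\g)\le CL(\g)\le Cn$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
The bridge number of $\mathcal C_m$ is $m+1$ by H.~Schubert's additivity theorem \cite{Sch}. A polygon in this class thus has at least $2m+2$ edges, and Lemma \ref{polygon} gives $\Lambda(\mathcal C_m)\ge cm$.

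Conversely, insert $m$ equally spaced copies of a fixed small knotted arc into a round circle of radius $m$, with smooth transitions. The result is $c$-regular everywhere, has length at most $Cm$, and satisfies $\mu(B_r(x))\le Cr$. Lemma \ref{energy} gives $E\le Cm$, and so $\Lambda(\mathcal C_m)\le Cm$.

The lower bound for $\mathcal T_m$ is Proposition \ref{hull} if $a\le3$, and follows from Theorem \ref{main} if $a>3$. For the upper bound we pack the strands into a solid torus, as in \cite{CKS,DE}. Let $l:=\lceil\sqrt m/2\rceil$, and take a simple closed lattice polygon through all points of $\{1,\dots,2l\}^2$. Place $m$ points on it, equally spaced in arc length. The spacing lies between $1$ and $C$, so the points remain at least $\frac12$ apart when they slide along the polygon at a common speed.

Carry this square once around a circle of radius $10l$, keeping it normal to the circle. On the first half of the way, slide each point to the position of the next. On the second half, rotate the square once in the same sense. The points trace a braid conjugate to the $(m+1)$-st power of the product of the standard generators, or to its inverse. Its closure is $\mathcal T_m$ or the mirror image, which has the same $\Lambda$.

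The strands have bounded slopes. After mollifying at a small fixed scale, the curve is $c$-regular everywhere and has length $L\le Cm^{3/2}$. Thus $\mu(B_r(x))\le C\min\{r^3,m^{3/2}\}$ for $r\ge c$. By Lemma \ref{energy}, $E/L$ is at most $Cm^{(3-a)/2}$, $C\log m$ or $C$, according as $a<3$, $a=3$ or $a>3$. The claim follows from $\Lambda=L\,(E/L)^{1/(1+a)}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cases}]
Raise the bounds of Theorems \ref{main} and \ref{sharp} to the power $1+a$. Here $a=3p-7$ in the Hilbert case, and $a=p-3$ for $\M_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{universal}]
Let $\g$ have finite energy $E=\intM^{(p,q)}$, and let $P$ be the polygon of Section \ref{sec:lower}. Consecutive edges have comparable lengths and nearly the same direction. Round off each corner within the adjacent quarters of the two edges. This gives a smooth curve $\tilde\g$ in the same knot class. It consists of arcs $\tilde I$ of length at most $C\ell_I$ and curvature at most $C/\ell_I$, lying within $\ell_I/2$ of the chord of $I$.

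If $I$ and $I'$ are not neighbours, then $\dist(\tilde I,\tilde I')\ge\max\{\ell_I,\ell_{I'}\}$. The arcs belonging to neighbours of $I$ lie on one graph of small slope, by Lemmas \ref{graph} and \ref{polygon}. Hence $\tilde\g$ is $c\ell_I$-regular on $\tilde I$.

Let $\tilde x\in\tilde I$, $x\in I$ and $r\ge c\ell_I$. By the previous paragraph, every arc $\tilde I'$ that meets $B_r(\tilde x)$ has $\ell_{I'}\le Cr$. So the length of $\tilde\g$ in $B_r(\tilde x)$ is at most $C\mu(B_{Cr}(x))$. Lemma \ref{energy} for $(p',q')$ and \eqref{edge} now give
\[
\intM^{(p',q')}(\tilde\g)\le C\int_\g\sum_{r\ge\varrho(x)}\mu(B_r(x))^2r^{-3-a}\dd\mu(x).
\]
For $r\ge\varrho(x)$ we have $\varrho\le2r$ on $\g\cap B_r(x)$. So this set is covered by a bounded number of cubes in $\Q$ of side $r$. By Young's inequality and Lemma \ref{density}, the right-hand side is at most
\[
C\sum_{Q\in\Q}s_Q^3r_Q^{-a}\le CE(\g).
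\]
Since also $L(\tilde\g)\le CL(\g)$, we obtain $\Lambda^{(p',q')}(\K)\le C\Lambda^{(p,q)}(\K)$. Exchanging the two pairs of exponents completes the proof.
\end{proof}

\appendix
\section{Moving ordered points in a rectangle}\label{app}

Consider tuples of points $z_i=(x_i,y_i)$, $i=1,\dots,k$, in $[0,1]\times[\frac14,\frac34]$ with $y_1\le\dots\le y_k$. A tuple is \emph{$\delta$-ascending} if
\[
y_l-y_i\ge\delta\quad\text{or}\quad x_l-x_i\ge\delta\qquad\text{for all }i<l .
\]
It is \emph{$\delta$-descending} if this holds with $x_i-x_l$ in place of $x_l-x_i$. The reflection $y\mapsto1-y$, followed by reversing the numbering, exchanges the two notions.

Let $w:=\lceil\sqrt k\rceil$, and write $i-1=bw+g$ with integers $0\le b,g<w$. The \emph{standard $k$-tuple} is
\[
x_i:=\frac gw,\qquad y_i:=\frac14+\frac b{2w}+\frac g{4w^2}.
\]
It is $\frac1{4w}$-ascending, and its $y$-coordinates increase strictly.

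\begin{lemma}\label{motion}
Let $0<\delta\le\frac1{4w}$. Take two $k$-tuples with strictly increasing $y$-coordinates, each of which is $\delta$-ascending or $\delta$-descending. They can be joined by smooth paths $z_i\colon[0,1]\to[0,1]\times[\frac14,\frac34]$, constant near $0$ and $1$, such that at all times
\[
y_1<\dots<y_k,\qquad|z_i-z_l|\ge\delta/10\ \text{ for }i\ne l,\qquad|z_i'|\le C,\qquad|z_i''|\le C/\delta .
\]
The constant $C$ is absolute.
\end{lemma}

\begin{proof}
We first find a motion with bounded speed, mutual distances at least $\delta/3$ and $y_1\le\dots\le y_k$.

Suppose that both tuples are ascending. Interpolate the $y$-coordinates linearly over the times $u\in[0,1]$. Interpolate the $x$-coordinates linearly over $[\frac13,\frac23]$, and keep them fixed at other times. A pair that is separated in the same coordinate at both ends stays separated by $\delta$. A pair separated in $y$ at the start and in $x$ at the end has a $y$-gap of at least $\delta/3$ for $u\le\frac23$, and an $x$-gap of at least $\delta$ afterwards. The remaining case is symmetric. The same argument joins two descending tuples, and it does not use strictness of the order.

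It remains to join one ascending tuple to one descending tuple. Put $\eta_b:=\frac14+\frac b{2w}$, and consider the polygonal path through
\[
(0,\eta_b),\qquad(1,\eta_b),\qquad(1,\eta_b+\tfrac1{4w}),\qquad(0,\eta_b+\tfrac1{4w}).
\]
Place the point with index $i=bw+g+1$ on this path at arc length $g/w$. This tuple is ascending. Slide all points forward by the distance $1+\frac1{4w}$. The final tuple has $x_i=1-g/w$ and is descending. During the slide the $y$-coordinates remain weakly ordered, and mutual distances are at least $\frac1{4w}$.

Concatenate at most three of these motions, and reparametrize so that the result is constant on $[0,\frac14]$ and $[\frac34,1]$. Take a convex combination with the straight line motion between the two given tuples, reparametrized in the same way. If the latter has a sufficiently small positive coefficient, the order in $y$ becomes strict and distances remain at least $\delta/4$. Finally, convolve with a nonnegative mollifier of width $c\delta$. This preserves the order and the speed bound, keeps distances above $\delta/10$, and gives the bound on second derivatives.
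\end{proof}

{\small
\begin{thebibliography}{99}
\bibitem{BR} S.~Blatt and Ph.~Reiter, Towards a regularity theory for integral Menger curvature, \emph{Ann. Acad. Sci. Fenn. Math.} 40 (2015), 149--181.
\bibitem{BS} G.~Buck and J.~Simon, Thickness and crossing number of knots, \emph{Topology Appl.} 91 (1999), 245--257.
\bibitem{CKS} J.~Cantarella, R.~B.~Kusner and J.~M.~Sullivan, Tight knot values deviate from linear relations, \emph{Nature} 392 (1998), 237--238.
\bibitem{DE} Y.~Diao and C.~Ernst, The complexity of lattice knots, \emph{Topology Appl.} 90 (1998), 1--9.
\bibitem{DEPZ} Y.~Diao, C.~Ernst, A.~Por and U.~Ziegler, The ropelengths of knots are almost linear in terms of their crossing numbers, arXiv:0912.3282.
\bibitem{DS} A.~Dohmen and S.~Scholtes, A sharp lower bound for integral Menger curvature, arXiv:2610.15981.
\bibitem{Fr} G.~N.~Frederickson, Fast algorithms for shortest paths in planar graphs, with applications, \emph{SIAM J. Comput.} 16 (1987), 1004--1022.
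\bibitem{FHW} M.~H.~Freedman, Z.-X.~He and Z.~Wang, M\"obius energy of knots and unknots, \emph{Ann. of Math.} 139 (1994), 1--50.
\bibitem{Iz} I.~Izmestiev, On the hull numbers of torus links, arXiv:math/0412139.
\bibitem{KMS} P.~N.~Klein, S.~Mozes and C.~Sommer, Structured recursive separator decompositions for planar graphs in linear time, \emph{Proc. 45th ACM Symposium on Theory of Computing} (2013), 505--514.
\bibitem{KSSM} J.~Knappmann, H.~Schumacher, D.~Steenebr\"ugge and H.~von der Mosel, A speed preserving Hilbert gradient flow for generalized integral Menger curvature, arXiv preprint, March 2021.
\bibitem{Mi} G.~L.~Miller, Finding small simple cycle separators for 2-connected planar graphs, \emph{J. Comput. System Sci.} 32 (1986), 265--279.
\bibitem{Mu87} K.~Murasugi, Jones polynomials and classical conjectures in knot theory, \emph{Topology} 26 (1987), 187--194.
\bibitem{Mu91} K.~Murasugi, On the braid index of alternating links, \emph{Trans. Amer. Math. Soc.} 326 (1991), 237--260.
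\bibitem{Pa} R.~S.~Palais, Extending diffeomorphisms, \emph{Proc. Amer. Math. Soc.} 11 (1960), 274--277.
\bibitem{Sch} H.~Schubert, \"Uber eine numerische Knoteninvariante, \emph{Math. Z.} 61 (1954), 245--288.
\bibitem{SSM10} P.~Strzelecki, M.~Szuma\'nska and H.~von der Mosel, Regularizing and self-avoidance effects of integral Menger curvature, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) 9 (2010), 145--187.
\bibitem{SSM13} P.~Strzelecki, M.~Szuma\'nska and H.~von der Mosel, On some knot energies involving Menger curvature, \emph{Topology Appl.} 160 (2013), 1507--1529.
\end{thebibliography}}
\end{document}
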